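\documentclass{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cX}{\mathcal X}
\newcommand{\CQ}{\mathcal{CQ}}
\renewcommand{\AA}{\mathbb A}
\DeclareMathOperator{\Hilb}{Hilb}

\title{Characteristic numbers of planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jagiełła, Pielasa and Shatsila proved that the characteristic numbers of every finite quotient of $\CC[x]$ are the mixed Eulerian numbers. We extend their theorem to $\CC[x,y]$. For every point of $\Hilb_d(\AA^2)$ and every index, we give a necessary and sufficient condition for the characteristic number to equal the mixed Eulerian number. In particular, the classical Eulerian numbers are attained on the whole Gorenstein locus of $\Hilb_d(\AA^2)$, and this property characterises planar Gorenstein algebras among all finite algebras.
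\end{abstract}

\noindent\textbf{\textit{Keywords:}} characteristic number, mixed Eulerian number, complete quadrics, Gorenstein algebra, Hilbert scheme of points

\noindent\textbf{\textit{MSC Classes:}} 14C05, 14C17, 13H10, 13D10

\section{Introduction}

The multiplication table of a finite algebra is a linear space of symmetric matrices, so it can be studied by means of the enumerative geometry of quadrics. The resulting invariants are the characteristic numbers, defined for tensors by Conner and Michałek \cite{CM} and studied for algebras by Jagiełła, Pielasa and Shatsila \cite{JPS}. They can only decrease when an algebra degenerates. The purpose of this paper is to decide which of them survive when points collide in the plane.

\subsection{Characteristic numbers}

Let $A$ be a commutative unital $\CC$-algebra of dimension $d=n+1\geq 3$. Each $\varphi\in A^*$ defines a symmetric form $q_\varphi(u,v)=\varphi(uv)$ on $A$, whose rank we call the rank of $\varphi$. An \emph{index} is a tuple $b=(b_1,\dots,b_n)$ of non-negative integers with sum $n$. Its \emph{support} is $\{k: b_k>0\}$. Throughout, we write
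\[
b_0=b_d=0,\qquad s_j=b_0+b_1+\dots+b_j,\qquad m=\max\{k: b_k>0\}.
\]
For each $k$, take $b_k$ general linear combinations of the $(k\times k)$-minors of $q_\varphi$. The \emph{characteristic number} $c^A_b$ counts the common zeros of rank at least $m$ of these $n$ equations in $\PP(A^*)$. This is the intersection number on complete quadrics considered in \cite{JPS}, including the convention made there that it vanishes when all ranks are smaller than $m$.

For the smooth algebra $\CC^d$ one obtains Postnikov's mixed Eulerian numbers $e_b$ \cite{Pos}. We write $(k)$ for the index with support $\{k\}$. Then $e_{(k)}$ is the classical Eulerian number, which counts permutations of $n$ letters with $k-1$ descents.

Every smoothable algebra satisfies $c^A_b\leq e_b$. The main theorem of \cite{JPS} states that equality holds for all $b$ when $A=\CC[x]/(x^d)$, and hence on all of $\Hilb_d(\AA^1)$. Jelisiejew \cite{Jel} gave a second proof, by showing that the Iarrobino scheme of a smooth curve is flat over the Hilbert scheme, with integral fibres. A related expression of $e_b$ as an intersection number on the Peterson variety is due to Horiguchi \cite{Hor}. In the plane some characteristic numbers do drop, as observed in \cite{JPS}.

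\subsection{The Hilbert scheme of points in the plane}

We call an algebra \emph{planar} if it is a quotient of $\CC[x,y]$. A symmetric form $q$ on an $A$-module is \emph{invariant} if $q(au,v)=q(u,av)$ for all $a\in A$. For $0\leq i<j\leq d$, let $\Gamma_{ij}(A)$ be the variety of triples $(J,J',[q])$, where $J\supset J'$ are ideals of $A$ of colengths $i$ and $j$, and $[q]$ is a non-degenerate invariant form on $J/J'$ up to a scalar. Let $p$ and $p'$ send such a triple to $J$ and $J'$.

\begin{definition}\label{d:excess}
A pair $0\leq i<j\leq d$ is \emph{critical} for $b$ if both of the following hold:
\begin{enumerate}
\item either $s_i<i$, or $i=0$ and $j<m$;
\item either $s_j\geq j$, or $j=d$.
\end{enumerate}
The algebra $A$ has \emph{excess} at $b$ if for some critical pair there is an irreducible subvariety $W\subset\Gamma_{ij}(A)$ with
\begin{equation}\label{eq:excess}
\begin{gathered}
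\dim p(W)\geq b_i,\qquad \dim p'(W)\geq b_j,\qquad \dim (p,p')(W)\geq b_i+b_j,\\
\dim W\geq b_i+b_{i+1}+\dots+b_j.
\end{gathered}
\end{equation}
\end{definition}

This condition involves only dimensions, and it makes no reference to a deformation of $A$. Our main result is the following.

\begin{theorem}[Theorem \ref{t:main}]
Let $A$ be a planar algebra and let $b$ be any index. Then $c^A_b=e_b$ if and only if $A$ has no excess at $b$.
\end{theorem}

Quotients of $\CC[x]$ never have excess, so the theorem of \cite{JPS} is a special case, and our proof does not use it. We follow the $e_b$ solutions for a smooth algebra as it degenerates to $A$. A solution that is lost leaves a trace in some $\Gamma_{ij}(A)$ with $(i,j)$ critical. The main point is the converse, for which we smooth a planar Gorenstein algebra together with a prescribed triple $(J,J',[q])$.

On the Gorenstein locus the criterion has a purely numerical consequence.

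\begin{corollary}[Corollary \ref{c:gor}]
Suppose that
\begin{equation}\label{eq:star}
b_j\geq j\quad\text{or}\quad s_j\geq 2j-1\qquad\text{whenever }\ \min\{k:b_k>0\}<j<m.
\end{equation}
Then $c^A_b=e_b$ on the whole Gorenstein locus of $\Hilb_d(\AA^2)$. For $d\geq m^2$, condition \eqref{eq:star} is also necessary for this.
\end{corollary}

Condition \eqref{eq:star} is empty when the support lies in a set $\{k,k+1\}$. In particular, it holds for all the classical Eulerian numbers.

\subsection{Algebras recognised by their characteristic numbers}

It is shown in \cite{JPS} that $c^A_{(n)}$ recognises Gorenstein algebras and that $c^A_{(2)}$ recognises local complete intersections. The next two results show that neither the theorem of \cite{JPS} nor the corollary above holds for a larger class of algebras. They assume neither planarity nor smoothability.

\begin{proposition}[Proposition \ref{p:line}]
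Let $d\geq4$. An algebra is a quotient of $\CC[x]$ if and only if $c^A_{1,\dots,1}=n!$.
\end{proposition}

\begin{theorem}[Theorem \ref{t:char}]
Let $d\geq4$. An algebra is planar and Gorenstein if and only if $c^A_{(k)}=e_{(k)}$ for all $k$. It suffices to test $k=2$ and $k=3$.
\end{theorem}

One would like to know whether $c^A_b\leq e_b$ for every algebra, with equality exactly in the absence of excess. Beyond the planar case, we prove this for all algebras when $s_j\geq j$ for every $j\leq n$ (Proposition \ref{p:catalan}). We also prove it for all smoothable Gorenstein algebras when the support lies in $[3,d-3]$ (Proposition \ref{p:nonplanar}). We do not settle the general case. In particular, we do not decide whether a non-smoothable algebra can violate the inequality, a possibility raised in \cite{JPS}.

\section{Preliminaries}

\subsection{Algebras}

We regard $d$-dimensional algebras as multiplication tensors on a fixed vector space $V$. Limits are taken in the Euclidean topology. An algebra is \emph{smooth} if it is isomorphic to $\CC^d$, and \emph{smoothable} if it is a limit of smooth algebras. The smoothable algebras form an irreducible variety $B$. A convergent sequence in a Hilbert scheme of points gives a convergent sequence of tensors, once we fix polynomials that form a basis of the limit algebra.

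Put $R=\CC[x,y]$. We use three classical facts.
\begin{itemize}
\item The scheme $\Hilb_\ell(\AA^2)$ is smooth and irreducible of dimension $2\ell$ \cite{Fog}. In particular, planar algebras are smoothable.
\item The ideals of $R$ of colength $\ell\geq1$ supported at a given point form a variety of dimension $\ell-1$ \cite{Bri}.
\item A proper ideal of finite colength in $R_{(x,y)}$ is generated by the maximal minors of a $g\times(g-1)$ matrix with entries in $(x,y)$, where $g-1$ is the dimension of the socle of the quotient (Hilbert--Burch, see \cite[Chapters 20 and 21]{Eis}). In particular, planar Gorenstein algebras are locally complete intersections.
\end{itemize}

Let $Q(M)$ be the vector space of invariant symmetric forms on a module $M$. For example, $Q(A)=\{q_\varphi:\varphi\in A^*\}$. The next lemma computes the length of the symmetric square of a canonical module. It is probably known in linkage theory, and we give a direct proof.

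\begin{lemma}\label{l:forms}
If $C=R/K$ has finite dimension $\ell$, then $\dim Q(C^*)=\ell$.
\end{lemma}
\begin{proof}
Multiplication by $\delta_x=x\otimes1-1\otimes x$ or by $\delta_y=y\otimes1-1\otimes y$ exchanges symmetric and skew tensors. So the Koszul complex of $\delta_x,\delta_y$ on $C\otimes C$ has the direct summand
\[
S^2C\xrightarrow{(\delta_y,-\delta_x)}{\textstyle\bigwedge^2}C\oplus{\textstyle\bigwedge^2}C\xrightarrow{(\delta_x,\delta_y)}S^2C.
\]
The kernel of the first map is $Q(C^*)$. The cokernel of the second is the symmetric part of $(C\otimes C)/(\delta_x,\delta_y)=C$, which is all of $C$. The Euler characteristic is $2\binom{\ell+1}2-2\binom\ell2=2\ell$, so it remains to prove exactness in the middle.

Let $u,v\in R\otimes R$ be skew tensors such that $w=\delta_xu+\delta_yv$ lies in $\mathcal K=K\otimes R+R\otimes K$. Since $w$ is symmetric, it is a sum of tensors $f\otimes g+g\otimes f$ with $f\in K$. Modulo $(\delta_x,\delta_y)\mathcal K$, such a tensor equals $fg\otimes1+1\otimes fg$. Thus $w\equiv h\otimes1+1\otimes h$ for some $h\in K$. Applying the multiplication $R\otimes R\to R$ gives $h=0$.

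Hence $w=\delta_xu'+\delta_yv'$ with $u',v'\in\mathcal K$. As $\delta_x,\delta_y$ is a regular sequence in $R\otimes R$, we get $(u-u',v-v')=(\delta_yz,-\delta_xz)$ for some $z$. So in $C\otimes C$ the pair $(u,v)$ is the image of the symmetric part of $z$.
\end{proof}

Let $J\supset J'$ be ideals of finite colength in $R$, and let $q$ be a non-degenerate invariant form on $J/J'$. The inverse form on $(J/J')^*$ pulls back to an element of $Q((R/J')^*)$ with radical $(R/J)^*$. For fixed $J'$, this gives an injection
\begin{equation}\label{eq:inverse}
(J,q)\longmapsto q^{-1}\in Q((R/J')^*).
\end{equation}

\begin{lemma}\label{l:dims}
Let $A$ be planar. Its ideals of colength $j\geq1$ form a variety of dimension at most $j-1$, and $\dim\Gamma_{ij}(A)\leq2j-2$. If $A$ is also Gorenstein, then $\dim Q(J)=\dim J$ for every ideal $J$, and $\dim\Gamma_{ij}(A)\leq d-2$ for $i\geq1$.
\end{lemma}
\begin{proof}
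The first bound follows from \cite{Bri}, because $A$ has finitely many maximal ideals. For fixed $J'$, the pair $(J,[q])$ depends on at most $j-1$ parameters, by \eqref{eq:inverse} and Lemma \ref{l:forms}. This gives the second bound.

If $A$ is Gorenstein, then $J\cong(A/(0:J))^*$, so Lemma \ref{l:forms} gives $\dim Q(J)=\dim J$. A triple is determined by $J$ and $[q]\in\PP Q(J)$, which depend on at most $(i-1)+(d-i-1)$ parameters.
\end{proof}

\subsection{Complete quadrics}

We recall the standard description of complete quadrics, see \cite{Tha} or \cite[Section 3]{Jel}. For $1\leq k\leq n$ put $\PP_k=\PP(S^2\bigwedge^kV^*)$. The variety $\CQ\subset\PP_1\times\dots\times\PP_n$ is the closure of the set of points $([\bigwedge^kq])_k$ with $q$ non-degenerate. Let $\pi_k\colon\CQ\to\PP_k$ be the projections.

A \emph{block of type $(i,j)$} is a triple $\beta=(J,J',[q])$, where $J\supset J'$ are subspaces of $V$ of codimensions $i<j$ and $q$ is a non-degenerate symmetric form on $J/J'$. We also view $q$ as a form on $J$. A point $\xi\in\CQ$ is the same as a flag $V=J_0\supsetneq\dots\supsetneq J_r=0$ together with blocks $(J_{t-1},J_t,[q_t])$. We say that $q_t$ \emph{follows} $J_{t-1}$, and we call the codimensions of $J_1,\dots,J_r$ the \emph{breaks} of $\xi$.

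If $\xi$ has a block $\beta$ of type $(i,j)$ and $i\leq k\leq j$, then $\pi_k(\xi)$ depends only on $\beta$, and we denote it by $\pi_k(\beta)$. It is the pullback of $\bigwedge^{k-i}q$ along the contraction $\bigwedge^kV\to\bigwedge^{k-i}J$ with a generator of $\bigwedge^i(V/J)^*$. For $k=i$ or $k=j$, this form has rank one and carries the same information as $J$ or $J'$, respectively. For $i<k<j$, it has larger rank and determines $\beta$.

Fix an index $b$. A \emph{system} is a choice of $b_k$ hyperplanes in $\PP_k$ for each $k$. Systems are parametrised by a product $P$ of projective spaces. A point of $\CQ$ is a \emph{zero} of a system if it lies on all of its hyperplanes. A block of type $(i,j)$ is a zero if $\pi_k(\beta)$ lies on the hyperplanes in $\PP_k$ for all $i\leq k\leq j$. A system also gives $n$ equations on $\PP(A^*)$. By Bertini's theorem, the zeros of rank at least $m$ of a general system are $c^A_b$ simple points.

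\begin{lemma}\label{l:zeros}
Let $W$ be an irreducible variety of blocks of type $(i,j)$. A general system has a zero on $W$ if \eqref{eq:excess} holds, and has none otherwise.
\end{lemma}
\begin{proof}
We use the criterion of Kaveh and Khovanskii \cite[Section 2]{KK}. General members of finitely many base point free linear systems on an irreducible variety have a common zero if and only if, for every $r$, any $r$ of the systems together define a map whose image has dimension at least $r$.

Here the criterion reads $\sum_{k\in K}b_k\leq\dim(\pi_k)_{k\in K}(W)$ for all $K\subset[i,j]\cap[1,n]$. If $K$ has an element strictly between $i$ and $j$, the right side is $\dim W$. The subsets of $\{i,j\}$ give the first line of \eqref{eq:excess}. So the criterion is equivalent to \eqref{eq:excess}.
\end{proof}

For a smooth algebra $A$, let $X_A\subset\CQ$ be the closure of the set of non-degenerate invariant forms. In the basis of primitive idempotents, it consists of all flags of coordinate subspaces equipped with diagonal forms. Applied to the non-degenerate diagonal forms, Lemma \ref{l:zeros} gives $e_b>0$ for every $b$. Since $X_A$ is projective, we obtain for every $\ell\geq1$:
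\begin{equation}\label{eq:positive}
\text{any collection of at most $\ell-1$ hyperplanes has a common zero on $X_{\CC^\ell}$.}
\end{equation}

\section{Comparison with mixed Eulerian numbers}

\subsection{Catalan indices}

We call $b$ \emph{Catalan} if $s_j\geq j$ for all $j\leq n$. For such indices the comparison follows from B\'ezout's theorem.

\begin{proposition}\label{p:catalan}
Let $A$ be any algebra and let $b$ be Catalan. Then $c^A_b\leq e_b$, with equality if and only if $A$ has no excess at $b$.
\end{proposition}
\begin{proof}
The critical pairs are $(0,j)$ with $j<m$. The variety $\Gamma_{0j}(A)$ is the locus of rank $j$ in $\PP(A^*)$, and all minors of larger size vanish on it. By Lemma \ref{l:zeros}, the algebra has excess exactly when a general system has a zero of rank less than $m$ in $\PP(A^*)$.

If there is no such zero, B\'ezout's theorem gives $c^A_b=\prod_kk^{b_k}$. If there is one, then $c^A_b<\prod_kk^{b_k}$, because the zero set has at most $\prod_kk^{b_k}$ irreducible components \cite[Example 12.3.1]{Ful}. Finally, $\dim\Gamma_{0j}(\CC^d)=j-1<s_j$. So the smooth algebra has no excess, and we recover Postnikov's formula $e_b=\prod_kk^{b_k}$.
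\end{proof}

\subsection{Smoothable algebras}

Let $\cX\subset\CQ\times B$ be the closure of the union of the sets $X_A\times\{A\}$ over all smooth $A$. It is irreducible. We denote its fibre over $A$ by $\cX_A$. The smooth algebras form one $\mathrm{GL}(V)$-orbit, so $\cX_A=X_A$ when $A$ is smooth.

The first lemma says that $\cX_A$ lies in a fibre of the Iarrobino scheme. It is implicit in \cite{Jel}.

\begin{lemma}\label{l:invariant}
Every block of type $(i,j)$ of a point of $\cX_A$ belongs to $\Gamma_{ij}(A)$.
\end{lemma}
\begin{proof}
The point is the limit of an invariant, generically non-degenerate form on a deformation of $A$ over $\CC[[t]]$. Diagonalising this form gives a decomposition $V[[t]]=\bigoplus N_r$ in which it equals $\bigoplus t^{a_r}q_r$, with $q_r$ unimodular and $a_1<a_2<\cdots$. The limit consists of the subspaces $\bigoplus_{u\geq r}N_u$ and the forms $q_r$, taken modulo $t$.

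Multiplication by an element of $V$ is self-adjoint, so its components $X_{ur}\colon N_r\to N_u$ satisfy
\[
t^{a_u}q_u(X_{ur}v,w)=t^{a_r}q_r(v,X_{ru}w).
\]
For $u<r$ this gives $X_{ur}\equiv0\pmod t$, so the flag consists of ideals. For $u=r$ it gives the invariance of $q_r$.
\end{proof}

\begin{lemma}\label{l:conservation}
Let $A$ be smoothable and let $H$ be a general system. Then $c^A_b\leq e_b$. The inequality is strict if and only if $H$ has a zero on $\cX_A$ whose first break is less than $m$.
\end{lemma}
\begin{proof}
Let $\mathcal W\subset\cX\times P$ consist of the triples $(\xi,A',H')$ in which $\xi$ is a zero of $H'$. It is a bundle of products of projective spaces over $\cX$, so it is irreducible. Let $\Omega\subset B\times P$ be a dense open set of pairs $(A',H')$ such that $A'$ is smooth and $H'$ has exactly $e_b$ zeros on $X_{A'}$, all non-degenerate. For such a pair, every zero of rank at least $m$ in $\PP(A'^*)$ lifts to a zero on $X_{A'}$, so it is one of these $e_b$ points. Since $e_b>0$, the preimage of $\Omega$ is dense in $\mathcal W$.

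Apply the implicit function theorem at the $c^A_b$ simple zeros of rank at least $m$ of $(A,H)$. They have a neighbourhood $U\subset\PP(V^*)$ in which every nearby pair $(A',H')$ has exactly $c^A_b$ zeros. These have rank at least $m$ and tend to the original zeros. Hence $c^A_b\leq e_b$.

Suppose that $c^A_b<e_b$. Take a sequence in $\Omega$ converging to $(A,H)$, and for each term choose a zero outside $U$. A subsequence of these zeros converges to a zero $\xi\in\cX_A$ of $H$. The first form of $\xi$ is a zero in $\PP(A^*)\setminus U$, so its rank is less than $m$.

Conversely, let $\xi\in\cX_A$ be a zero whose first form has rank less than $m$. The point $(\xi,A,H)$ is a limit of points of $\mathcal W$ lying over $\Omega$. Eventually these are different from the $c^A_b$ zeros in $U$, so $c^A_b<e_b$.
\end{proof}

We call $\beta\in\Gamma_{ij}(A)$ \emph{smoothable} if there are smooth algebras $A_\nu\to A$ and blocks $\beta_\nu\in\Gamma_{ij}(A_\nu)$ with $\beta_\nu\to\beta$.

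\begin{proposition}\label{p:two}
Let $A$ be smoothable.
\begin{enumerate}
\item If $c^A_b<e_b$, then $A$ has excess at $b$.
\item If $A$ has excess at $b$, given by a variety $W$ of smoothable blocks, then $c^A_b<e_b$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma \ref{l:conservation}, a general system has a zero $\xi\in\cX_A$ with first break less than $m$. Let $j$ be the smallest break of $\xi$ such that $s_j\geq j$ or $j=d$, and let $(i,j)$ be the type of the block ending there. If $i=0$, then $j<m$. Otherwise $i$ is an earlier break, so $s_i<i$. Thus $(i,j)$ is critical.

By Lemma \ref{l:invariant}, a general system therefore has a zero on one of the finitely many irreducible components of the varieties $\Gamma_{ij}(A)$ with $(i,j)$ critical. By Lemma \ref{l:zeros}, one of these components satisfies \eqref{eq:excess}.

(2) By Lemma \ref{l:zeros}, a general system $H$ has a zero $\beta\in W$. Choose smooth $A_\nu\to A$ and $\beta_\nu\in\Gamma_{ij}(A_\nu)$ tending to $\beta$. The points of $X_{A_\nu}$ that have $\beta_\nu$ as a block form a product $X_{\CC^i}\times X_{\CC^{d-j}}$, where a factor is omitted if $i=0$ or $j=d$. Up to linear embeddings, $\pi_k$ is the $k$-th projection of the first factor for $k<i$, and the $(k-j)$-th projection of the second factor for $k>j$.

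As $(i,j)$ is critical, $H$ imposes at most $i-1$ hyperplanes on the first factor and at most $d-j-1$ on the second. By \eqref{eq:positive}, some point $\xi_\nu$ of the product lies on all of them. A subsequence converges to a point $\xi\in\cX_A$. We have $\pi_k(\xi)=\pi_k(\beta)$ for $i\leq k\leq j$, so $\xi$ is a zero of $H$.

If $i>0$, then $\pi_i(\xi)$ has rank one, so $i$ is a break of $\xi$. Moreover, $s_i<i\leq n$ gives $i<m$. If $i=0$, then likewise $j$ is a break, and $j<m$. In both cases Lemma \ref{l:conservation} gives $c^A_b<e_b$.
\end{proof}

\subsection{Planar algebras}

We show that all invariant blocks of a planar Gorenstein algebra are smoothable. We first smooth the block and then let the algebra follow it. The matrix count below adapts the description of oriented Gorenstein schemes by commuting symmetric matrices in \cite{Jel}.

\begin{lemma}\label{l:dense}
For $0\leq i\leq j$, let $T$ be the variety of triples $(J,J',q)$, where $J\supset J'$ are ideals of $R$ of colengths $i,j$ and $q$ is a non-degenerate invariant form on $J/J'$. The triples with $J'$ radical are dense in $T$.
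\end{lemma}
\begin{proof}
Put $\ell=j-i$. We first show that every component of $T$ has dimension at least $2j+\ell$. Consider the identifications $R/J'\cong\CC^i\oplus\CC^\ell$ that take $(J/J',q)$ to $\CC^\ell$ with its standard form. They form a principal bundle $\widetilde T\to T$ for a group of dimension $i^2+i\ell+\binom\ell2$. A point of $\widetilde T$ is a pair of commuting matrices
\[
\begin{pmatrix}X_1&0\\X_2&X_3\end{pmatrix},\qquad\begin{pmatrix}Y_1&0\\Y_2&Y_3\end{pmatrix},\qquad X_3,Y_3\text{ symmetric},
\]
together with a cyclic vector $(v_1,v_2)$.

The data $(X_1,Y_1,v_1)$ range over the frame bundle of $\Hilb_i(\AA^2)$, which is smooth of dimension $i^2+2i$. There are $2i\ell+\ell(\ell+1)+\ell$ further entries. Commutation imposes $i\ell+\binom\ell2$ further equations, since $[X_3,Y_3]$ is skew. Cyclicity is an open condition. Subtracting the number of equations and the dimension of the group leaves the lower bound $2i+3\ell=2j+\ell$.

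Next we bound the dimension of the set of triples for which $R/J'$ is supported at a single, variable point. For $j=1$ it is $2j+\ell$. For $j\geq2$, the ideal $J'$ depends on $j+1$ parameters, and we count the choices of $(J,q)$.
\begin{itemize}
\item If $\ell=0$, there is no choice, and $j+1<2j$.
\item If $\ell=1$, then $J/J'$ is a line in the socle of $R/J'$, which has dimension at most $j-1$. The line and the form give at most $j-1$ parameters, and the total is at most $2j$.
\item If $\ell\geq2$, then \eqref{eq:inverse} and Lemma \ref{l:forms} give at most $j$ parameters, and the total is at most $2j+1$.
\end{itemize}
So for $j\geq2$ the dimension is less than $2j+\ell$.

An arbitrary triple splits orthogonally over the points of its support, and the quantity $2j+\ell$ is additive under this splitting. Hence the triples with $J'$ not radical form a set of dimension less than $2j+\ell$, which contains no component of $T$.
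\end{proof}

\begin{lemma}\label{l:lift}
Let $S=\CC[x_1,\dots,x_h]$ and let $A=S/I$ be locally a complete intersection. Suppose that $J'\supset I$ is a limit of radical ideals $J'_\nu$ of the same colength. Then, for large $\nu$, there are radical ideals $I_\nu\subset J'_\nu$ of colength $d$ with $I_\nu\to I$. In particular, taking $J'=S$ shows that $A$ is smoothable.
\end{lemma}
\begin{proof}
Choose $f_1,\dots,f_h\in I$ that generate $I$ near each point of $V(I)$, and choose $N\geq d$ bounding their degrees. The subspaces $J'_\nu\cap S_{\leq N}$ converge to $J'\cap S_{\leq N}$. So we can choose $f_{r,\nu}\in J'_\nu\cap S_{\leq N}$ tending to $f_r$. The ideal $J'_\nu$ is radical and generated in degrees at most $N$. By Bertini's theorem, after an arbitrarily small change we may assume that $f_{1,\nu},\dots,f_{h,\nu}$ define a reduced finite scheme.

Near an isolated zero, perturbations of $h$ equations in $h$ variables give a finite flat family. Hence the part of this scheme near $V(I)$ has length $d$ and converges to $\operatorname{Spec}A$. It contains $V(J'_\nu)$, and we take $I_\nu$ to be its ideal.
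\end{proof}

For non-Gorenstein algebras we reduce to a single example.

\begin{lemma}\label{l:nongor}
If $A$ is planar and not Gorenstein, and $b$ is not Catalan, then $c^A_b<e_b$.
\end{lemma}
\begin{proof}
Put $A_0=R/(x,y)^2$ and $A'=A_0\times\CC^{d-3}$. We first show that $A$ is a limit of algebras isomorphic to $A'$. Place a non-Gorenstein point of $A$ at the origin. Its Hilbert--Burch matrix $\Phi$ has size $g\times(g-1)$ with $g\geq3$, and we may take its entries to be polynomials. Let
\[
\Psi_0=\begin{pmatrix}x&0\\y&x\\0&y\end{pmatrix},\qquad\Psi=\begin{pmatrix}\Psi_0&0\\0&\mathrm{Id}_{g-3}\end{pmatrix}.
\]
The maximal minors of $\Phi+t\Psi$ define a flat deformation of this local factor, since the Hilbert--Burch relations lift.

For $t\neq0$, the lower right block is invertible at the origin. Its Schur complement is a $3\times2$ matrix with entries in $(x,y)$ and linear part $\Phi_0+t\Psi_0$, where $\Phi_0$ does not depend on $t$. For all but finitely many $t$, the minors of this linear part span all quadrics, so the deformed algebra has $A_0$ as a factor. Smoothing its other factors proves the claim. Simple zeros persist under deformation, so $c^A_b\leq c^{A'}_b$.

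Let $i$ be the smallest integer with $s_i<i$. Then $1\leq i\leq d-2$, $b_i=0$ and $s_i=i-1$, and the pair $(i,d)$ is critical. Let $\mm$ be the maximal ideal of $A_0$, and consider the ideal
\[
J=\mm\times0^{i-1}\times\CC^{d-2-i}\subset A'
\]
of colength $i$. Every symmetric form on $\mm$ is invariant, so $\dim Q(J)=d-i+1$. The blocks $(J,0,[q])$ form an irreducible variety $W$ of dimension $d-i=b_i+\dots+b_d$, which satisfies \eqref{eq:excess}.

These blocks are smoothable. Indeed, after a linear change of $x,y$, the form $q$ is diagonal on $\mm=\langle x,y\rangle$. In the smooth algebra $R/(x^2-tx,xy,y^2-ty)$, $t\neq0$, the span of $x,y$ is still an ideal, and diagonal forms on it are still invariant. Proposition \ref{p:two}(2) gives $c^{A'}_b<e_b$.
\end{proof}

\begin{theorem}\label{t:main}
Let $A$ be a planar algebra and let $b$ be any index. Then $c^A_b=e_b$ if and only if $A$ has no excess at $b$.
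\end{theorem}
\begin{proof}
The algebra is smoothable. If it has no excess, then $c^A_b=e_b$ by Lemma \ref{l:conservation} and Proposition \ref{p:two}(1).

Suppose that it has excess. If $A$ is not Gorenstein, then $c^A_b<e_b$ by Proposition \ref{p:catalan} or Lemma \ref{l:nongor}. If $A=R/I$ is Gorenstein, it is locally a complete intersection. View an element of $\Gamma_{ij}(A)$ as a triple $(J,J',q)$ with $I\subset J'\subset J\subset R$. By Lemma \ref{l:dense}, it is a limit of triples $(J_\nu,J'_\nu,q_\nu)$ with $J'_\nu$ radical. By Lemma \ref{l:lift}, these are invariant blocks of smooth algebras $R/I_\nu$ tending to $A$. So every element of $\Gamma_{ij}(A)$ is smoothable, and Proposition \ref{p:two}(2) gives $c^A_b<e_b$.
\end{proof}

\subsection{The Gorenstein locus}

\begin{corollary}\label{c:gor}
If $b$ satisfies \eqref{eq:star}, then $c^A_b=e_b$ for every planar Gorenstein algebra $A$ of dimension $d$. If $d\geq m^2$, the converse holds.
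\end{corollary}
\begin{proof}
Let $k$ be the smallest element of the support. Suppose that a planar Gorenstein algebra has excess given by $W\subset\Gamma_{ij}(A)$. We show that \eqref{eq:star} fails.

If $i>k$, then $b_i\leq s_i<i$ and $i<m$, so \eqref{eq:star} fails at $i$. Assume that $i\leq k$, so that $\dim W\geq s_j$. If $j\geq m$, then $i\geq1$ and $\dim W\geq d-1$, which contradicts Lemma \ref{l:dims}. Thus $j<m$. Criticality and Lemma \ref{l:dims} now give
\[
b_j\leq j-1,\qquad j\leq s_j\leq2j-2.
\]
As $s_j>b_j$, we have $j>k$, and \eqref{eq:star} fails at $j$.

For the converse, let $d\geq m^2$, and let $k<j<m$ satisfy $b_j\leq j-1$ and $s_j\leq2j-2$. Take $A=R/(x^j,y^j)\times\CC^{d-j^2}$. The quotients
\[
R/(x^j,\ y-a_1x-\dots-a_{j-1}x^{j-1})\cong\CC[x]/(x^j)
\]
of the first factor give a family of ideals $J\subset A$ of colength $j$, parametrised by $\AA^{j-1}$.

If $s_j\geq j$, then $(0,j)$ is critical. The non-degenerate invariant forms on the algebras $A/J$ give an irreducible variety of dimension $2j-2$ that satisfies \eqref{eq:excess}.

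If $s_j<j$, consider the spaces $\PP Q(J)$. By Lemma \ref{l:dims}, they form a projective bundle over $\AA^{j-1}$ of total dimension $d-2$. A non-degenerate invariant form on $A$ has rank at least $d-2j$ on $J$. So a dense open subset $W$ of this bundle consists of blocks of some type $(j,j')$ with $j'\geq d-j>m$. This pair is critical. We have $b_{j'}=0$ and $b_j+\dots+b_{j'}\leq n-b_k\leq d-2$, so $W$ gives excess. In both cases $c^A_b<e_b$ by Theorem \ref{t:main}.
\end{proof}

\begin{example}
Let $A=R/(x^2,y^2)$. Seven of the ten indices satisfy \eqref{eq:star}. The ideals of colength two form a projective line, and $\Gamma_{02}(A)$ and $\Gamma_{24}(A)$ are surfaces lying over it. They give excess at the remaining indices $(1,1,1)$, $(2,0,1)$ and $(1,0,2)$. This agrees with the calculation for the Coppersmith--Winograd algebra $CW_3\cong A$ in \cite{JPS}, where these three numbers are $4,2,2$ in place of $6,3,3$.
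\end{example}

\section{Characterisation of algebras}

\subsection{Algebras with one generator}

\begin{proposition}\label{p:line}
For an algebra $A$ of dimension $d\geq4$, the following are equivalent:
\begin{enumerate}
\item $A$ is a quotient of $\CC[x]$,
\item $c^A_b=e_b$ for every index $b$,
\item $c^A_{1,\dots,1}=n!$.
\end{enumerate}
The implication from (1) to (2) also holds for $d=3$.
\end{proposition}
\begin{proof}
A finite quotient of $\CC[x]$ has finitely many ideals, and all the modules $J/J'$ are cyclic. Hence $\dim\Gamma_{ij}(A)=j-i-1$. A critical pair satisfies $b_i+\dots+b_j\geq s_j-s_i\geq j-i$. So there is no excess, and (1) implies (2). Clearly (2) implies (3).

If (1) fails, some maximal ideal $\mm$ has $h=\dim\mm/\mm^2\geq2$. The ideals of colength two between $\mm^2$ and $\mm$ form a $\PP^{h-1}$, and each has quotient $\CC[x]/(x^2)$. The forms on these quotients give an irreducible $W\subset\Gamma_{02}(A)$ with $\dim W=h$ and $\dim p'(W)=h-1$. As $n>2$, the pair $(0,2)$ is critical for the Catalan index $(1,\dots,1)$. Proposition \ref{p:catalan} shows that (3) fails.
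\end{proof}

\subsection{Planar Gorenstein algebras}

For local algebras, the following lemma is contained in \cite[Proposition 1.2]{JPS}. The same argument works in general.

\begin{lemma}\label{l:lci}
If $A$ is not locally a complete intersection, then $c^A_{(2)}<e_{(2)}=2^n-d$.
\end{lemma}
\begin{proof}
The $(2\times2)$-minors of $q_\varphi$ include the quadrics $\varphi(1)\varphi(uv)-\varphi(u)\varphi(v)$. These have no common zero with $\varphi(1)=0$. In the chart $\varphi(1)=1$ they define $Z=\operatorname{Spec}A$, on which the other minors also vanish. Thus $n$ general combinations of the minors define a complete intersection of length $2^n$. It consists of $c^A_{(2)}$ simple points and a scheme $Z'\supset Z$ with the same support as $Z$. By assumption $Z'\neq Z$, so $Z'$ has length greater than $d$.
\end{proof}

\begin{proposition}\label{p:nonplanar}
Let $A$ be a smoothable Gorenstein algebra that is not planar, and let the support of $b$ lie in $[3,d-3]$. Then $c^A_b<e_b$, and $A$ has excess at $b$.
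\end{proposition}
\begin{proof}
We find $i\in\{1,2\}$, $j\geq d-2$ and an irreducible variety $W\subset\Gamma_{ij}(A)$ of dimension at least $n$ that consists of blocks of points of $\cX_A$. The support of $b$ lies strictly between $i$ and $j$. So Lemmas \ref{l:zeros} and \ref{l:conservation} then give $c^A_b<e_b$, and Proposition \ref{p:two}(1) gives the excess.

\emph{Case 1: $A$ is not locally a complete intersection.} By Lemmas \ref{l:lci} and \ref{l:conservation}, $n$ general hyperplanes in $\PP_2$ have a zero on $\cX_A$ with first break $1$. Hence, for some maximal ideal $\mm$, the closed cone $F\subset Q(\mm)$ of forms that follow $\mm$ in points of $\cX_A$ has dimension at least $n+1$.

We claim that $F$ is stable under translation by $q_\psi|_\mm$ for every $\psi\in A^*$. Use the decomposition $V=\CC\cdot1\oplus\mm$. By the description of $\pi_1$ and $\pi_2$, a non-zero form $q$ lies in $F$ exactly when there are smooth $A_\nu\to A$ and non-degenerate invariant forms
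\[
\begin{pmatrix}a_\nu&u_\nu^\top\\u_\nu&C_\nu\end{pmatrix}\quad\text{with}\quad a_\nu\to\infty,\quad u_\nu/a_\nu\to0,\quad C_\nu-u_\nu u_\nu^\top/a_\nu\to q.
\]
After changes of basis tending to the identity, we may assume that $u_\nu=0$. Now add the forms defined by $\psi$ on $A_\nu$, which converge to $q_\psi$. The first two limits are unchanged, and the third becomes $q+q_\psi|_\mm$. An arbitrarily small invariant perturbation restores non-degeneracy if necessary. As $F$ is closed, the claim follows.

The group of these translations is connected, so it preserves each irreducible component of $F$. Each component contains $0$, hence all the forms $q_\psi|_\mm$. When $q_\psi$ is non-degenerate, this restriction has rank at least $d-2$. So a dense open subset of the projectivisation of a largest component is the required $W$, with $i=1$.

\emph{Case 2: $A$ is locally a complete intersection.} Since $A$ is not planar, some maximal ideal has $h=\dim\mm/\mm^2\geq3$. Let $J$ be an ideal of colength two between $\mm^2$ and $\mm$. A scheme of length two is a limit of pairs of points. So Lemma \ref{l:lift} gives smooth $A_\nu\to A$ with ideals $J_\nu\to J$. Passing to a subsequence, the spaces $Q(J_\nu)$ converge to a subspace $\Lambda\subset Q(J)$ of dimension $d-2$.

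Every non-zero $q\in\Lambda$ is a limit of non-degenerate forms $q_\nu\in Q(J_\nu)$, and $q_\nu$ follows $J_\nu$ in a point of $X_{A_\nu}$. Taking a limit and looking at $\pi_2$ and $\pi_3$, we see that $q$ follows $J$ in a point of $\cX_A$. The space $\Lambda$ contains all the forms $q_\psi|_J$, so its general element has rank at least $d-4$.

Consider the constructible set of all blocks of points of $\cX_A$ that have type $(2,j)$ with $j\geq d-2$. We have shown that its fibre over each $J$ in a $\PP^{h-1}$ has dimension at least $d-3$. So it contains an irreducible variety of dimension at least $(h-1)+(d-3)\geq n$.
\end{proof}

\begin{theorem}\label{t:char}
For an algebra $A$ of dimension $d\geq4$, the following are equivalent:
\begin{enumerate}
\item $A$ is planar and Gorenstein,
\item $c^A_b=e_b$ for every index $b$ satisfying \eqref{eq:star},
\item $c^A_{(k)}$ is the Eulerian number $e_{(k)}$ for all $1\leq k\leq n$,
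\item $c^A_{(2)}=e_{(2)}$ and $c^A_{(3)}=e_{(3)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary \ref{c:gor} shows that (1) implies (2), and the next two implications are immediate. Assume (4). By Lemma \ref{l:lci}, the algebra is locally a complete intersection. So it is Gorenstein, and it is smoothable by Lemma \ref{l:lift}.

If it were not planar, some local factor would be defined by $h\geq3$ equations of order at least two in $h$ variables. This would give $d\geq2^h\geq8$, so that $3\in[3,d-3]$. Proposition \ref{p:nonplanar} would then give $c^A_{(3)}<e_{(3)}$, contrary to (4).
\end{proof}

\end{document}
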